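# A short proof of the extension theorem for d.c. mappings, valid in every normed space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselý and Zajíček proved that a delta-convex mapping on a convex set with nonempty interior extends if and only if one of its control functions does. They assumed that the domain space has an equivalent norm with modulus of convexity of power type 2, and asked whether this is needed. We give a short, self-contained proof that uses no composition theorem for delta-convex mappings and no renorming assumption.

## 1. The theorem

All spaces are real. Let $X,Y$ be normed spaces and let $C\subset X$ be convex. A continuous function $f\colon C\to\mathbb R$ *controls* a continuous mapping $F\colon C\to Y$ if $y^*\circ F+f$ is convex for every $y^*\in Y^*$ with $\|y^*\|\le1$. A mapping that has a control function is called *d.c.*, or *delta-convex* [8]. An *exhaustion* of an open convex set $A$ is a nondecreasing sequence of open convex sets with union $A$.

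**Theorem.** *Let $X,Y$ be normed spaces, $C\subset X$ a convex set with nonempty interior, $A\supset C$ an open convex set, and $F\colon C\to Y$ a d.c. mapping. Suppose that $C$ is closed or $Y$ is complete. The following are equivalent.*

- **(i)** *$F$ has a d.c. extension to $A$.*
- **(ii)** *Some control function of $F$ has a continuous convex extension to $A$.*
- **(iii)** *There is an exhaustion $(D_n)$ of $A$ such that, for each $n$, the set $(\operatorname{int}C)\cap D_n$ is nonempty and $F$ has a Lipschitz control function on it.*

### Previous work

Veselý and Zajíček [10, Theorem 2.3] proved this under the additional assumption that $X$ has an equivalent norm with modulus of convexity of power type 2. In [10, Remark 2.4(a)] they left open whether that assumption can be omitted. I know of no other proof and no later answer to their question.

Their extension is $F\circ P$, where $P(x)=x/m(x)$ is the radial projection onto $\overline C$, and $m$ is the maximum of $1$ and the Minkowski functional of $C$. To show that it is d.c., they use five earlier results:

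1. the composition theorem for d.c. mappings [8, Proposition 4.1];
2. a global version of that theorem [9, Lemma 3.2];
3. a theorem on bilinear products of d.c. mappings [9, Corollary 3.9], which rests on the delta-convexity of $C^{1,1}$ mappings and requires the renorming;
4. a Lipschitz criterion of Duda, Veselý and Zajíček [4, Theorem 18(i)];
5. Hartman's inductive gluing construction [5], in the form of [9, Lemmas 2.1 and 2.3] (see also [6]).

### What is new

We use instead the extension
$$x\longmapsto m(x)\,F\big(x/m(x)\big).$$
This formula is linear in $F$. When $C$ is bounded, it also takes a Lipschitz convex function to a convex function, once a large constant has been added. Hence the same formula extends the mapping and its control function, and we never need $P$ to be d.c.

Results 1–3 are therefore unnecessary, and so is the renorming assumption. This answers the question in [10]. What we need of results 4 and 5 is proved directly: Lemma 1 follows from one identity, and Lemma 3 replaces the induction by one explicit series.

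The calculation in Lemma 2 is the known one for perspective functions with a convex scaling; see Maréchal [7] and [2, Section 4]. The new point is its use as a linear extension operator for d.c. mappings.

### Elementary facts used

The Minkowski functional $p_K(x)=\inf\{t>0:x\in tK\}$ of a convex neighbourhood $K$ of $0$ is continuous and sublinear. For two such neighbourhoods $K,D$,
$$\operatorname{int}K=\{p_K<1\},\qquad \overline K=\{p_K\le1\},\qquad p_{K\cap D}=\max\{p_K,p_D\}.$$
Passing to the interior or closure of $K$ does not change $p_K$. We also use the Hahn–Banach theorem, and the fact that convexity of a function on an open convex set is a local property.

## 2. Three lemmas

**Lemma 1.** *Let $K$ be a bounded open convex set containing $0$. If $F\colon K\to Y$ has an $L$-Lipschitz control function $f$, then $F$ is Lipschitz.*

*Proof.* Put $d=\operatorname{diam}K$. For $u,v\in K$ and $0<t<1$, write
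$$\Delta_tF(u,v)=(1-t)F(u)+tF(v)-F\big((1-t)u+tv\big).$$
By the definition of a control function and the Hahn–Banach theorem,
$$\|\Delta_tF(u,v)\|\le\Delta_tf(u,v)\le 2tLd .$$

Choose $r>0$ such that $z\in K$ and $\|F(z)-F(0)\|\le1$ whenever $\|z\|\le r$. Given distinct $x,y\in K$, define $z$ and $t$ by
$$z=r\,\frac{x-y}{\|x-y\|},\qquad \frac t{1-t}=\frac{\|x-y\|}r .$$
Then $(1-t)x=(1-t)y+tz$, so
$$(1-t)\big(F(x)-F(y)\big)=t\big(F(z)-F(0)\big)+\Delta_tF(x,0)-\Delta_tF(y,z).$$
Hence $\|F(x)-F(y)\|\le(1+4Ld)\|x-y\|/r$. ∎

**Lemma 2.** *Let $K$ be a bounded closed convex neighbourhood of $0$, and put $m=\max\{1,p_K\}$. For a mapping $H$ on $K$, define*
$$TH(x)=m(x)\,H\big(x/m(x)\big)\qquad(x\in X).$$
*Let $F\colon K\to Y$ be Lipschitz, with a Lipschitz control function $f$. Then, for a large constant $c$, the function $T(f+c)$ is positive, is bounded on bounded sets, and controls $TF$ on $X$.*

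*Proof.* Put $L=\operatorname{Lip}F+\operatorname{Lip}f$ and $R=\sup_{u\in K}\|u\|$. Since $F$ and $f$ are bounded, we can choose $c$ with $f+c>\|F(\cdot)\|+LR$ on $K$. Clearly $TF$ and $T(f+c)$ are continuous, and $T(f+c)$ is positive and bounded on bounded sets.

Let $\|y^*\|\le1$ and $\varphi=y^*\circ F+f+c$. Since $y^*\circ TF+T(f+c)=T\varphi$, we must show that $T\varphi$ is convex. The function $\varphi$ is convex, $L$-Lipschitz and greater than $LR$. Therefore
$$\varphi(\lambda u)\ge\varphi(u)-(1-\lambda)LR\ge\lambda\varphi(u)\qquad(u\in K,\ 0<\lambda\le1).\tag{1}$$

Let $z=\alpha x+\beta y$, where $x,y\in X$, $\alpha,\beta\ge0$ and $\alpha+\beta=1$. Put $s=\alpha m(x)+\beta m(y)$. Since $m$ is convex, $s\ge m(z)$. Apply (1) with $u=z/m(z)$ and $\lambda=m(z)/s$, and then the convexity of $\varphi$:
$$
T\varphi(z)\le s\,\varphi\Big(\frac zs\Big)
=s\,\varphi\Big(\frac{\alpha m(x)}s\,\frac x{m(x)}+\frac{\beta m(y)}s\,\frac y{m(y)}\Big)
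\le\alpha\,T\varphi(x)+\beta\,T\varphi(y).
$$
Thus $T\varphi$ is convex. ∎

**Lemma 3.** *Let $(D_n)$ be an exhaustion of $A$ by bounded sets containing $0$, and let $G\colon A\to Y$. Suppose that, for each $n$, $G$ is controlled on $D_n$ by a continuous convex function $g_n\colon X\to(0,\infty)$ that is bounded on bounded sets. Then $G$ is d.c.*

*Proof.* Put $p_n=p_{D_n}$ and $M_n=\sup_{D_n}g_{n+1}$. On $A$, define
$$h_n=\max\big\{0,\ g_{n+1}+nM_n(p_n-1)\big\},\qquad g=g_1+\sum_{n\ge1}h_n .$$
Each $h_n$ is continuous and convex, and it vanishes where $p_n\le1-1/n$. Every point of $A$ lies in an open set $\{p_k<\theta\}$ with $\theta<1$. On that set, $p_n\le p_k<1-1/n$ for all large $n$. So the series is locally finite, and $g$ is continuous and convex.

On $D_1$, the function $g$ is $g_1$ plus a convex function. If $x\in D_{n+1}\setminus D_n$, then $p_n(x)\ge1$, so the second entry of the maximum defining $h_n$ is positive near $x$. Thus, near $x$, the function $g$ is $g_{n+1}$ plus a convex function. Hence $g$ controls $G$ near every point of $A$, and therefore on $A$. ∎

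## 3. Proof of the theorem

**(i) ⇒ (ii).** Restrict a control function of the extension to $C$.

**(ii) ⇒ (iii).** Let $f$ be a continuous convex function on $A$ that controls $F$ on $C$. Translate so that $0\in\operatorname{int}C$. After subtracting a continuous affine function that supports $f$ at $0$, we have $f\ge0=f(0)$.

Put $V_n=\{x\in A:f(x)<n\}$ and $D_n=\frac n{n+1}V_n$. Since $A$ is open, $(D_n)$ is an exhaustion of $A$, and $0\in D_1$. Let $V_1$ contain the closed ball of radius $r>0$ about $0$, and put $\delta=r/(n+1)$. For distinct $x,y\in D_n$, the point $w=y+\delta(y-x)/\|y-x\|$ lies in $V_n$, by convexity of $V_n$. Hence
$$\frac{f(y)-f(x)}{\|y-x\|}\le\frac{f(w)-f(y)}\delta\le\frac n\delta .$$
So $f$ is Lipschitz on $D_n$.

**(iii) ⇒ (i).** Translate so that $0\in(\operatorname{int}C)\cap D_1$. Intersecting $D_n$ with the open ball of radius $n$ about $0$, we may assume that it is bounded. Put $K_n=(\operatorname{int}C)\cap D_n$.

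By Lemma 1, $F|_{K_n}$ is Lipschitz. It has a Lipschitz extension $F_n\colon\overline{K_n}\to Y$: use $F$ itself if $C$ is closed, and the completeness of $Y$ otherwise. Its Lipschitz control function also extends to $\overline{K_n}$, and controls $F_n$ by passage to the limit. Let $G_n\colon X\to Y$ be the extension $TF_n$ given by Lemma 2 with $K=\overline{K_n}$.

Put $m=\max\{1,p_C\}$. On $D_n$ we have $p_{D_n}<1$, so $\max\{1,p_{K_n}\}=m$ there. Thus
$$G_n(x)=m(x)\,F_n\big(x/m(x)\big)\qquad(x\in D_n).$$
By continuity, $F_{n+1}$ extends $F_n$, and $F_n=F$ on $C\cap\overline{K_n}$. Also $m=1$ on $C$. Hence $G_{n+1}=G_n$ on $D_n$, and $G_n=F$ on $C\cap D_n$.

The mappings $G_n|_{D_n}$ therefore define an extension $G\colon A\to Y$ of $F$. Lemma 2 supplies the control functions required by Lemma 3, so $G$ is d.c. ∎

A continuous convex function controls itself. Taking balls for the sets $D_n$ gives the following corollary, stated in [10, Corollary 2.6(a)] for subspaces of $L_p(\mu)$ with $1<p\le2$.

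**Corollary.** *Let $C$ be a convex set with nonempty interior in any normed space $X$. Every continuous convex function on $C$ that is Lipschitz on bounded subsets of $\operatorname{int}C$ has a d.c. extension to $X$.*

## 4. Supplement: convex functions on subspaces

This section is not needed for the theorem. It gives short proofs of the two substantial steps in the other part of [10]: the criterion in [10, Theorem 4.1], and the separable quotient theorem [10, Theorem 4.5]. For Banach spaces the latter is due to Borwein, Montesinos and Vanderwerff [1]. Generalizations are in [3]. Neither statement below is new.

**Proposition.** *Let $Z$ be a closed subspace of a normed space $X$, and let $f\colon Z\to\mathbb R$ be continuous and convex.*

- **(a)** *If $X$ has an exhaustion $(D_n)$ with $f$ bounded above on each $D_n\cap Z$, then $f$ has a continuous convex extension to $X$.*
- **(b)** *If $X/Z$ is separable, such an exhaustion exists.*

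*Proof.* (a) Discarding initial terms, assume $0\in D_1$. Let $M_n\ge0$ be an upper bound for $f$ on $D_n\cap Z$, and put
$$g=M_1+\sum_{n\ge1}M_{n+1}\max\{0,\ 1+n(p_{D_n}-1)\}.$$
As in Lemma 3, the series is locally finite, so $g$ is continuous and convex on $X$. Its $n$th term is at least $M_{n+1}$ outside $D_n$, so $g\ge f$ on $Z$.

By the Hahn–Banach theorem with a convex majorant, every affine minorant of $f$ extends to an affine minorant of $g$. The supremum of these extensions is convex and extends $f$. It is at most $g$, so it is locally bounded above and hence continuous.

(b) Choose $r>0$ and $M$ such that $f(v)\le M$ for all $v\in Z$ with $\|v\|\le8r$. Then $f(z+v)\le\frac12\big(f(2z)+M\big)$ for $z,v\in Z$ with $\|v\|\le4r$. So $f$ is bounded above on every subset of $Z$ of diameter at most $4r$.

Let $(x_j)$ have dense image in $X/Z$, and put
$$Q_n=\operatorname{conv}\{x_1,\dots,x_n\}+\{x\in X:\|x\|<r\},\qquad D_n=\tfrac12\big(Q_n+\{z\in Z:f(z)<n\}\big).$$
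Since $\bigcup_nQ_n+Z=X$, the sequence $(D_n)$ is an exhaustion of $X$. By compactness of the convex hull, finitely many balls of radius $2r$ cover $Q_n$. Hence $f$ has an upper bound $N_n$ on $Q_n\cap Z$.

A point of $D_n\cap Z$ has the form $\frac12(q+z)$ with $q\in Q_n$, $z\in Z$ and $f(z)<n$. Necessarily $q\in Z$, so $f\le\frac12(N_n+n)$ on $D_n\cap Z$. ∎

## References

Numbered statements of [9] and [10] refer to the arXiv versions.

[1] J. Borwein, V. Montesinos, J. Vanderwerff, *Boundedness, differentiability and extensions of convex functions*, J. Convex Anal. 13 (2006), 587–602.

[2] L. M. Briceño-Arias, P. L. Combettes, F. J. Silva, *Perspective functions with nonlinear scaling*, arXiv:2210.16937.

[3] C. A. De Bernardi, L. Veselý, *Extension of continuous convex functions from subspaces I*, J. Convex Anal. 21 (2014), 1065–1084.

[4] J. Duda, L. Veselý, L. Zajíček, *On d.c. functions and mappings*, Atti Sem. Mat. Fis. Univ. Modena 51 (2003), 111–138.

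[5] P. Hartman, *On functions representable as a difference of convex functions*, Pacific J. Math. 9 (1959), 707–713.

[6] E. Kopecká, J. Malý, *Remarks on delta-convex functions*, Comment. Math. Univ. Carolin. 31 (1990), 501–510.

[7] P. Maréchal, *On a functional operation generating convex functions*, Parts 1 and 2, J. Optim. Theory Appl. 126 (2005), 175–189 and 357–366.

[8] L. Veselý, L. Zajíček, *Delta-convex mappings between Banach spaces and applications*, Dissertationes Math. 289 (1989), 1–52.

[9] L. Veselý, L. Zajíček, *On compositions of d.c. functions and mappings*, J. Convex Anal. 16 (2009), 423–439; arXiv:0706.0624.

[10] L. Veselý, L. Zajíček, *On extensions of d.c. functions and convex functions*, J. Convex Anal. 17 (2010), 427–440; arXiv:0810.1433.
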